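\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Ex}[Theo]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\clog}{\Omega_{\P^n}(\log D)}
\newcommand{\tlog}{T_{\P^n}(-\log D)}

\title{An elementary proof of the ampleness criterion\\
for hyperplane arrangements in $\P^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
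We give a short proof of Dérand's criterion for ampleness modulo boundary of the
logarithmic cotangent bundle of a hyperplane arrangement. It rests on Cramer's rule and
one $2\times2$ determinant. The same argument characterizes almost ampleness and gives
the threshold of $4n-2$ general hyperplanes. Two examples show that the numerical form
of the criterion does not extend to all arrangements in linear general position.
\end{abstract}

\section{Introduction}
\subsection{Positivity along hyperplane arrangements}

Let $n\ge2$ and let $D=H_1+\dots+H_c$ be an arrangement of $c\geq n+1$ hyperplanes of
$\P^n$ in \emph{general position}: any $n+1$ of their equations are linearly
independent. We write $p_i\in\P^{n\ast}$ for the point dual to $H_i$, and
$l^\ast\subset\P^{n\ast}$ for the $(n-2)$-plane dual to a line $l\subset\P^n$. Set
\[
\pi:Y=\P(\clog)\longrightarrow\P^n,\qquad L=\O_Y(1).
\]
Entire curves in $\P^n\setminus D$ lift into the augmented base locus $\B_+(L)$, so one
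would like this locus to be small. It cannot be empty. Over $D_I=\bigcap_{i\in I}H_i$,
the residues along the $H_i$, $i\in I$, define a trivial quotient of $\clog$, hence a
subvariety $\widetilde D_I\subset Y$, and $\B_+(L)$ always contains
\[
R=\bigcup_{0<|I|<n}\widetilde D_I .
\]

\begin{Def}[\cite{BD18}, \cite{DR24}]
The bundle $\clog$ is \emph{almost ample} if $\B_+(L)=R$. It is \emph{ample modulo}
$D$ if $\pi(\B_+(L))=D$.
\end{Def}

The first property implies the second. Noguchi \cite{No86} obtained the second one for
six general lines in $\P^2$, and his example was later extended to all dimensions.

\begin{Theo}[Darondeau--Rousseau \cite{DR24}]
If no quadric contains all the points $p_i$, then $\clog$ is ample modulo $D$.
\end{Theo}

This requires $c\ge\binom{n+2}{2}$. Dérand \cite{De24} then found a necessary and
sufficient condition, which lowers the bound to $4n-2$. Her proof uses Nakamaye's
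theorem \cite{Na00} and a computation in charts to reduce to the lines on which $\clog$
is not ample. Using the splitting of bundles on $\P^1$, it turns such a line $l$ into a
vector field along $l$, then into a map from $l$ to one of the hyperplanes, and finally
into a quadric scroll. Almost ampleness is studied by a further induction on the strata
of $D$.

\subsection{Results}

Our purpose is to prove this criterion directly, by linear algebra. The following is
Theorem 3.9 of \cite{De24}.

\begin{Main}[Theorem \ref{th:main}]\label{A}
The bundle $\clog$ is ample modulo $D$ if and only if no quadric of $\P^{n\ast}$
contains $p_1,\dots,p_c$ together with the dual $l^\ast$ of a line $l\not\subset D$.
\end{Main}

The argument also works over the boundary, so no induction is needed for the next
statement.

\begin{Main}[Theorem \ref{th:almost}]\label{B}
The bundle $\clog$ is almost ample if and only if no quadric of rank at most $4$
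contains $p_1,\dots,p_c$.
\end{Main}

Let $h$ be the number of independent conditions that the $p_i$ impose on quadrics. By a
\emph{Zariski-general} arrangement we mean one in a suitable dense open subset of
$(\P^{n\ast})^c$.

\begin{Main}[Corollary \ref{cor:count}]\label{C}
If $\clog$ is almost ample, then $h\ge4n-2$. For a Zariski-general arrangement, the
following are equivalent: $\clog$ is ample modulo $D$; it is almost ample;
$h\ge4n-2$; $c\ge4n-2$.
\end{Main}

Theorem \ref{C} differs from its counterpart in \cite{De24}. There, ampleness modulo
$D$ is said to be equivalent to $h\geq4n-2$ (Theorem B, or Corollary 3.11) and to almost
ampleness (Theorem A, or Theorem 3.17) for \emph{every} arrangement in general
position. This is true for $n=2$, but both assertions are false as they stand. For each
$n\ge4$ there are arrangements with $h\ge4n-2$ whose bundle is not ample modulo $D$
(Example \ref{ex:many}). There are also nine planes in $\P^3$ whose bundle is ample
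modulo $D$ and not almost ample (Example \ref{ex:nine}). The criteria valid for every
arrangement in general position are Theorems \ref{A} and \ref{B} above. We do not treat
the orbifold part of \cite{De24}.

Several ingredients are known, although we prove all of them. Lemma \ref{lem:model} is
the dual of the Steiner resolution of Dolgachev and Kapranov \cite{DK93}; see also
\cite[\S\S3--4]{Do07}. The relation between superjumping lines $l\not\subset D$ and
quadrics goes back to \cite[\S7]{DK93}. The reduction to lines and the matrix $M(t)$
below come from \cite[\S3.4]{De24}, and minors of this matrix are used in
\cite[\S4.3]{De24} to build orbifold forms. Producing a quadric of rank at most $4$
from two pencils is a classical device, used for instance in \cite{AM67}. The
simplification comes from two observations. The minors already compute $\B_+(L)$, which
makes Nakamaye's theorem unnecessary. The quadric is given by the explicit formula
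\eqref{eq:Q}, which can be read in both directions and also applies to lines inside $D$.

\subsection{Organization of the paper}

Section \ref{sec:quadrics} records two standard facts on quadrics. Subsections
\ref{sub:model} and \ref{sub:lines} contain the whole proof of Theorem \ref{A}.
Theorems \ref{B} and \ref{C} follow in subsections \ref{sub:almost} and
\ref{sub:count}. The two examples are in section \ref{sec:examples}.

\section{Some facts on quadrics}\label{sec:quadrics}

Write $\P^n=P(V)$ for the space of lines in a complex vector space $V$ of dimension
$n+1$. Vectors of $V$ are linear forms on $\P^{n\ast}$, and a quadric of $\P^{n\ast}$
is a non-zero element of $S^2V$ up to scale. It may be reducible or non-reduced. If
$x,y\in V$ span the line $l$, then $l^\ast=\{x=y=0\}$. So the quadrics containing
$l^\ast$ are those of the form
\begin{equation}\label{eq:det}
Q=xv-yu,\qquad u,v\in V.
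\end{equation}

\begin{Lem}\label{lem:quadrics}
A quadric has rank at most $4$ if and only if it has the form \eqref{eq:det} for some
independent $x,y$. These quadrics form a projective variety $\Xi$ of dimension $4n-3$.
\end{Lem}

\begin{proof}
The expression \eqref{eq:det} involves only four linear forms. Conversely, a quadric of
rank at most $4$ is $z_0^2$, $z_0z_2$, $z_0z_2-z_1^2$ or $z_0z_2-z_1z_3$ in a suitable
basis, and we take $(x,y)=(z_0,z_1)$.

For $n=2$ we have $\Xi=\P^5$. For $n\geq3$, the pairs $(U,[Q])$ with $U\subset V$ of
dimension $4$ and $Q\in S^2U$ form a projective variety of dimension $4(n-3)+9$. It
maps onto $\Xi$, and $Q$ determines $U$ when its rank is $4$.
\end{proof}

\section{The augmented base locus}
\subsection{Conventions}

We regard $Y$ as the bundle of lines in $\tlog$, so that $L^{-1}$ is the tautological
subbundle. Recall that
\[
\B_+(L)=\bigcap_{k,m\ge1}\mathrm{Bs}\big((L^{k}\otimes A^{-1})^m\big)
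\]
for any ample line bundle $A$ on $Y$.

Fix equations $\ell_i\in V^\ast$ of the $H_i$, and embed $V$ in $\C^c$ by setting
$x_i=\ell_i(x)$. Thus $x_i$ is also the value of the linear form $x$ at the
representative $\ell_i$ of $p_i$. By general position, a vector of $V$ is determined by
any $n+1$ of its coordinates. We write
\[
t*x=(t_1x_1,\dots,t_cx_c),\qquad \un=(1,\dots,1),\qquad E=\C^c/\C\un .
\]
A product of two vectors written without $*$ is taken in $S^2V$.

\subsection{A global model}\label{sub:model}

\begin{Lem}\label{lem:model}
There is an identification
\[
Y=\{([x],[t])\in\P^n\times P(E)\;;\;t*x\in V\},\qquad L=\O(0,1)|_Y .
\]
Under it, $\widetilde D_I$ consists of the pairs such that $[x]\in D_I$ and $[t]$ has a
representative supported in $I$.
\end{Lem}

\begin{proof}
Send a logarithmic tangent vector $\xi$ to the class of the vector $t$ with coordinates
$t_i=\langle d\log(\ell_i/\ell_1),\xi\rangle$. This is a bundle map
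$\tlog\to\P^n\times E$. If $[x]\notin D$, the velocity of $s\mapsto[x+su]$ at $s=0$ is
sent to the class of $(u_i/x_i)_i$. So the image satisfies $t*x\in V$ outside $D$, and
hence everywhere by continuity.

Fix $[x]$. Choose a set $J$ of $n+1$ indices containing every $i$ with $x_i=0$, and
$j\in J$ with $x_j\ne0$. The forms $d\log(\ell_i/\ell_j)$, $i\in J\setminus\{j\}$, are
a frame of $\clog$ at $[x]$, and they take the values $t_i-t_j$ on $\xi$. So our map is
injective on the fibre. On the other hand, if $t*x\in V$, the coordinates
$(t_i)_{i\in J}$ determine $t*x$, and then all the other $t_i$. So
$\{t\,;\,t*x\in V\}/\C\un$ has dimension at most $n$, and it equals the image of the
fibre. This describes $Y$ and $L$.

Finally, at a point of $H_i$, the residue along $H_i$ is a logarithmic tangent vector,
and it is sent to the class of the $i$-th basis vector of $\C^c$. This describes
$\widetilde D_I$.
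\end{proof}

\begin{Def}
An \emph{obstruction line} is a curve of the form $C=l\times\{[t]\}$ contained in $Y$,
where $l\subset\P^n$ is a line.
\end{Def}

If $x,y$ span $l$, this means that $t\notin\C\un$ and that $t*x$ and $t*y$ both lie in
$V$.

\begin{Prop}\label{prop:bplus}
The locus $\B_+(L)$ is the union of the obstruction lines.
\end{Prop}

\begin{proof}
Take $A=\O(1,1)|_Y$. On an obstruction line, every $L^k\otimes A^{-1}$ has degree $-1$.
So these lines lie in $\B_+(L)$.

Suppose that $([x^0],[t^0])\in Y$ lies on no obstruction line. The linear map
\[
M(t):V\longrightarrow\C^c/V,\qquad y\longmapsto t*y,
\]
depends linearly on $t\in E$. Our assumption says that $\ker M(t^0)=\C x^0$, so
$M(t^0)$ has rank $n$. Choose bases, and let $N(t)$ be an $n\times(n+1)$ submatrix of
$M(t)$ which has rank $n$ at $t^0$. Let $F(t)\in V$ be the vector of signed maximal
minors of $N(t)$. It is homogeneous of degree $n$ in $t$, and by Cramer's rule it
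either vanishes or spans $\ker N(t)$.

At every point $([x],[t])$ of $Y$ we have $N(t)x=0$, hence $F(t)\in\C x$. Therefore the
section $F$ of $V\otimes\O(0,n)|_Y$ is a section of the line subbundle
\[
\O(-1,n)|_Y=L^{n+1}\otimes A^{-1}.
\]
Since $F(t^0)\ne0$, the point $([x^0],[t^0])$ is not in $\B_+(L)$.
\end{proof}

By Lemma \ref{lem:model}, $R$ is covered by obstruction lines. We thus recover the
inclusions $R\subset\B_+(L)$ and $D=\pi(R)\subset\pi(\B_+(L))$.

\subsection{Obstruction lines and quadrics}\label{sub:lines}

\begin{Theo}\label{th:main}
The bundle $\clog$ is ample modulo $D$ if and only if no quadric contains
$p_1,\dots,p_c$ together with the dual $l^\ast$ of a line $l\not\subset D$.
\end{Theo}

To an obstruction line $C=l\times\{[t]\}$, with $l$ spanned by $x$ and $y$, we attach
the quadratic form
\begin{equation}\label{eq:Q}
Q_C=\det\begin{pmatrix}x&y\\ t*x&t*y\end{pmatrix}\in S^2V .
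\end{equation}
Up to a non-zero factor, it depends neither on the basis $x,y$ nor on the
representative $t$.

\begin{Prop}\label{prop:key}
Let $l$ be the line spanned by two independent vectors $x,y\in V$.
\begin{enumerate}
\item For an obstruction line $C$ over $l$, the form $Q_C$ vanishes on $l^\ast$ and at
every $p_i$.
\item For such a line, $Q_C=0$ if and only if $C\subset R$.
\item Let $Q=xv-yu$ be a quadric through all the $p_i$. Assume that $u_i=v_i=0$
whenever $x_i=y_i=0$. Then $Q=Q_C$ for some obstruction line $C$ over $l$.
\end{enumerate}
\end{Prop}

\begin{proof}
1. The first row of \eqref{eq:Q} vanishes on $l^\ast$. At $p_i$, the second row is
$t_i$ times the first.

2. Suppose that $x\,(t*y)=y\,(t*x)$. As $x$ and $y$ are non-proportional linear forms,
unique factorization gives $t*x=\lambda x$ and $t*y=\lambda y$ for some $\lambda\in\C$.
Let $I\neq\emptyset$ be the support of $t-\lambda\un$. Then $x_i=y_i=0$ for $i\in I$,
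that is, $l\subset D_I$. Hence $|I|<n$ and $C\subset\widetilde D_I$. Conversely, if
$C\subset R$, then $C$ lies in a single $\widetilde D_I$ because it is irreducible. A
representative $t$ supported in $I$ then satisfies $t*x=t*y=0$.

3. We have $x_iv_i-y_iu_i=0$ for every $i$. With the assumption, this gives scalars
$t_i$ such that $(u_i,v_i)=t_i(x_i,y_i)$. Thus $t*x=u$ and $t*y=v$ lie in $V$, and
$t\notin\C\un$ because $Q\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{prop:bplus}, ampleness modulo $D$ fails exactly when there is an
obstruction line $C$ over a line $l\not\subset D$. In that case $C\not\subset R$, so
$Q_C$ is a quadric through $l^\ast$ and the $p_i$, by points 1 and 2.

Conversely, let $l\not\subset D$ be spanned by $x,y$. A quadric through $l^\ast$ and
the $p_i$ has the form $xv-yu$, and no pair $(x_i,y_i)$ is zero. Point 3 gives an
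obstruction line over $l$.
\end{proof}

\subsection{Almost ampleness}\label{sub:almost}

\begin{Theo}\label{th:almost}
The bundle $\clog$ is almost ample if and only if no quadric of rank at most $4$
contains $p_1,\dots,p_c$. If some quadric of rank at most $4$ contains all the $p_i$ as
smooth points, then $\clog$ is not even ample modulo $D$.
\end{Theo}

\begin{proof}
If there is no such quadric, every $Q_C$ is zero by Proposition \ref{prop:key}(1). Then
every obstruction line lies in $R$, and $\B_+(L)=R$.

Conversely, let $Q$ be such a quadric. By Lemma \ref{lem:quadrics}, we can write
$Q=xv-yu$ with $x,y$ independent. Replacing $(x,y)$ by $(x+su,y+sv)$ does not change
$Q$. For all but finitely many $s\in\C$, the new vectors $x,y$ are still independent,
and $x_i=y_i=0$ holds only if $u_i=v_i=0$ as well. Proposition \ref{prop:key}(3) gives
an obstruction line $C$ with $Q_C=Q\ne0$. So $C\not\subset R$, and $\B_+(L)\neq R$.

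If $\pi(C)\subset H_i$, then $x,y,u,v$ all vanish at $p_i$, so $Q$ is singular there.
This proves the last assertion.
\end{proof}

\subsection{The number of hyperplanes}\label{sub:count}

\begin{Cor}\label{cor:count}
\leavevmode
\begin{enumerate}
\item If $\clog$ is almost ample, then $h\ge4n-2$.
\item For a Zariski-general arrangement, the following are equivalent: $\clog$ is ample
modulo $D$; it is almost ample; $h\ge4n-2$; $c\ge4n-2$.
\item If $n=2$, the first three of these conditions are equivalent for every
arrangement in general position.
\end{enumerate}
\end{Cor}

\begin{proof}
1. The quadrics through the $p_i$ form a linear subspace of codimension $h$ in
$P(S^2V)$. If $h\le4n-3$, it meets $\Xi$, and Theorem \ref{th:almost} applies.

2. For general points, $h=\min\{c,\binom{n+2}2\}$. Since
$\binom{n+2}2-(4n-2)=\frac12(n-2)(n-3)\ge0$, the last two conditions are equivalent.
Next, the set
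\[
Z=\{(Q,p_1,\dots,p_c)\in\Xi\times(\P^{n\ast})^c\;;\;p_i\in Q\text{ for all }i\}
\]
has dimension $4n-3+c(n-1)=cn+(4n-3-c)$. If $c\ge4n-2$, it does not dominate
$(\P^{n\ast})^c$. The bundle of a general arrangement is then almost ample, hence ample
modulo $D$.

Let $c=4n-3$. As in point 1, the $p_i$ lie on some $Q\in\Xi$, and $Q$ has rank at least
$2$ because they span $\P^{n\ast}$. A quadric of rank at least $2$ has a singular locus
of dimension at most $n-2$. So the part of $Z$ where $Q$ has rank at least $2$ and is
singular at some $p_i$ has dimension at most $cn-1$. It follows that $4n-3$ general
points are smooth points of a member of $\Xi$. The same is then true for fewer points.
By Theorem \ref{th:almost}, the bundle of a general arrangement with $c\le4n-3$ is not
ample modulo $D$.

3. If $h=6$, no conic contains the $p_i$, and the bundle is almost ample. Otherwise,
take a conic through them and a further point $l^\ast$ on it. Then $l\not\subset D$,
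and the bundle is not ample modulo $D$ by Theorem \ref{th:main}.
\end{proof}

The model also gives the bigness criterion of \cite[Theorem C]{De24}.

\begin{Cor}
For every arrangement in general position, $\clog$ is big if and only if $c\ge2n+1$.
\end{Cor}

\begin{proof}
If $c\le2n$, then $\dim\ker M(t)\ge2n+2-c\geq2$ for all $t$, so $\B_+(L)=Y$. If
$c\ge2n+1$, take $t=(1,\dots,1,0,\dots,0)$ with $n$ ones. For $y\in\ker M(t)$, the
vector $t*y\in V$ has at least $n+1$ zero coordinates, so it is zero. Hence
$P(\ker M(t))$ is the single point $[x]=H_1\cap\dots\cap H_n$, and
$([x],[t])\in Y\setminus\B_+(L)$.
\end{proof}

\section{Examples}\label{sec:examples}

Let $X\subset\P^{n\ast}$ be a quadric of rank at least $3$, let $p_1$ be any point of
$X$, and put $c=\binom{n+2}2-1$. Choose smooth points $p_2,\dots,p_c$ of $X$ one at a
time. At each step, avoid the linear spans of at most $n$ earlier points, and avoid one
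quadric other than $X$ through all the earlier points. Such a quadric exists because
there are fewer than $c$ earlier points. The choice is possible because $X$ is
irreducible and lies in none of the sets to be avoided.

The resulting arrangement is in general position and has $h=c$. In particular, $X$ is
the only quadric through the $p_i$.

\begin{Ex}[$h\geq4n-2$ is not sufficient]\label{ex:many}
Let $n\ge4$. Take $X$ of rank $4$ and $p_1$ a smooth point. Then
\[
h-(4n-2)=\tfrac12(n-1)(n-4)\ge0,
\]
but $\clog$ is not ample modulo $D$, by Theorem \ref{th:almost}.
\end{Ex}

\begin{Ex}[$h\geq4n-2$ is not necessary]\label{ex:nine}
Let $n=3$. Take for $X$ the cone over a smooth conic and for $p_1$ its vertex. Then
$h=c=9<4n-2$. Every line $l^\ast\subset X$ passes through $p_1$, which means that
$l\subset H_1$. By Theorem \ref{th:main}, $\clog$ is ample modulo $D$. By Theorem
\ref{th:almost}, it is not almost ample.
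\end{Ex}

\end{document}
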